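\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\rg}[2]{[#1,#2]}

\title{A Short Coupling Proof of the Stability of\\ Blocked Particle Gibbs Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The latent states of a hidden Markov model can be sampled by applying particle
Gibbs updates to overlapping blocks. Singh, Lindsten and Moulines proved that,
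under strong mixing, this sampler contracts at an explicit rate that does not
depend on the number of observations. Their proof multiplies Wasserstein
matrices for an auxiliary lumped model, with one calculation for the
left-to-right sweep and another for the parallel sweep. We give a self-contained
proof that uses one maximal coupling per block update and a short induction in
which the order of the blocks plays no role. It yields a single rate, valid for
every order and for blocks of unequal length, that is no larger than either of
the original rates.
\end{abstract}

\section{Introduction}

Consider a hidden Markov model (HMM) with latent states $X_1,\dots,X_n$ in a
general space $\X$, and fix the observations $y_1,\dots,y_n$. The conditional law
$\phi$ of the states given the observations is called the joint smoothing
distribution. The particle Gibbs (PG) kernel of \citet{ADH} is a Markov kernel
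that preserves $\phi$ and is simulated by running a particle filter. The
minorisation bounds of \citet{LDM} and \citet{ALV} keep its convergence rate
under control when the number of particles $N$ is proportional to $n$, at a cost
of order $n^2$ per iteration.

\citet{SLM}, cited below as SLM, showed that a linear cost is enough. They apply
the PG kernel in turn to blocks of length $L$ that overlap in $p$ sites. Their
main theorem (Theorem~8; all numbering and comparisons refer to the arXiv
version) bounds the contraction rate of a sweep in terms of $L$, $p$, $N$ and the
mixing constants of the model only. The purpose of this paper is to give a
simpler proof of that theorem, with no loss in its constants.

\subsection{Summary of results and related work}

We prove that a sweep through the blocks, in any order, contracts at rate
\[
  \theta=3a+8\epsilon .
\]
Here $a$ bounds the influence of a boundary value across one overlap, and
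$\epsilon$ is the PG error for one block, defined exactly as in SLM. The two rates
of SLM follow in a few lines (Corollary~\ref{cor:slm}).

SLM estimate the influence of each boundary on each site and store the estimates
in Wasserstein matrices. They bound products of perturbed matrices separately for
the two sweeps (their Theorems 9 and 10), and then pass to a lumped model to
remove factors of $L$. Three observations let us omit these steps.
\begin{enumerate}
\item When two copies of the sampler update a block, it is enough to couple them
  on one set: the block, less the overlap at each end where their boundary
  values differ. So we need only one forgetting estimate, at distance $p+1$.
\item It is enough to follow the probability of a disagreement on the
  \emph{core} of each block and on the \emph{seam} between consecutive blocks. An
  update reads one core and two seams, whatever the value of $L$.
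\item Using Birkhoff's contraction coefficient in place of Doeblin's takes one
  line of algebra and gains a factor of at least $3/2$ in $a$. This pays for the
  coarser bookkeeping.
\end{enumerate}

Several ideas come from earlier work. The plan of combining forgetting with a
minorisation of the PG kernel is that of SLM, and our cores are the middle
sections of their lumped model. Showing by induction that each region improves
once it has been visited is the usual Dobrushin argument for systematic scans;
see SLM (Theorem~4), \citet{DGJ} and, for blocks, \citet{PedA}. \citet{PedB}
treats exact block updates in any order for finite spin systems on a path.
Coupling only the part of a block that is far from a boundary discrepancy is
familiar from spin systems \citep{DSVW}. The contraction coefficient goes back to
\citet{Birkhoff} and \citet{Hopf}, and was brought to filtering by \citet{AZ};
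see \citet{CF} for its relation to total variation. The minorisation is
Proposition~12 of SLM, who derive it from Theorem~1 and Proposition~5 of
\citet{LDM}. We prove it in full, by a condensed form of the Jensen argument of
\citet{LDM}. For a different algorithm, PG with backward sampling, a rate
independent of $n$ was obtained by \citet{KLSV}, also by coupling.

Section~\ref{sec:setting} defines the model and the sampler.
Section~\ref{sec:results} states the results and deduces the theorem of SLM.
Section~\ref{sec:proof} proves the contraction, and the appendix proves the two
single-block estimates on which it rests.

\section{The Blocked Particle Gibbs Sampler}\label{sec:setting}

\subsection{The model}

We write $\rg{s}{u}$ for the integer interval $\{s,\dots,u\}$, and $x_A$ for the
restriction of $x\in\X^n$ to $A\subset\rg1n$. As in SLM, events such as
$\{x_i\ne z_i\}$ are taken to be measurable. The latent chain has initial law
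$\mu_0$ and transition kernel $M(\xi,\dd\xi')=m(\xi,\xi')\nu(\dd\xi')$, where
$\nu$ is a probability measure. The observation density is $g(\xi,y)$. Let
$m_\ell(\xi,\xi')=\int M^{\ell-1}(\xi,\dd\zeta)\,m(\zeta,\xi')$ be the $\ell$-step
transition density. The mixing assumptions are those of SLM.
\begin{description}
\item[(S-1)] For some integer $h\ge1$ and constants $\sigma_\pm>0$, we have
  $m\le\sigma_+$ and $m_h\ge\sigma_-$ everywhere.
\item[(S-2)] For some $\delta\ge1$ and all $y$, we have
  $\sup_\xi g(\xi,y)\le\delta^{1/h}\inf_\xi g(\xi,y)$.
\end{description}
It follows that $\sigma_-\le1\le\sigma_+$, that $m_\ell\le\sigma_+$ for all
$\ell$, and that $m_\ell\ge\sigma_-$ for $\ell\ge h$. Multiplying $g(\cdot,y_t)$
by a constant changes neither $\phi$ nor the sampler, so we work with the
potentials
\[
  G_t=g(\cdot,y_t)\big/\sup\nolimits_\xi g(\xi,y_t),
  \qquad \delta^{-1/h}\le G_t\le1 .
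\]

\subsection{Blocks and sweeps}

Let $J_j=\rg{s_j}{u_j}$, $1\le j\le b$, be intervals whose union is $\rg1n$.
\begin{description}
\item[(B-1)] Both $s_j$ and $u_j$ are strictly increasing in $j$.
\item[(B-2)] $u_{j-1}+1<s_{j+1}$ for $1<j<b$.
\item[(B-3)] $p<|J_j|\le L$ for all $j$, and $|J_j\cap J_{j+1}|\ge p\ge0$ for $j<b$.
\end{description}
SLM assume (B-1), (B-2) and the special case of (B-3) in which all lengths equal
$L$ and all overlaps equal $p$. (The inequality $p<|J_j|$ is then automatic if
$b\ge2$. If $b=1$ there is no overlap and it is a convention.)

For a block $J=\rg su$, put $J^+=\rg{s-1}{u+1}\cap\rg1n$. Given a configuration
$x\in\X^n$, let $\gamma_s=M(x_{s-1},\cdot)$ and $\chi=m(\cdot,x_{u+1})$, with
$\gamma_s=\mu_0$ if $s=1$ and $\chi=1$ if $u=n$. The conditional law of $X_J$
under $\phi$, given that the other states agree with $x$, is
\begin{equation}\label{eq:cond}
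  \phi^J_x(\dd\xi_J)\;\propto\;
  \gamma_s(\dd\xi_s)\prod_{t=s}^{u-1}\bigl\{G_t(\xi_t)M(\xi_t,\dd\xi_{t+1})\bigr\}\,
  G_u(\xi_u)\chi(\xi_u).
\end{equation}
All our blocks will have $|J|\ge h$, so that by (S-1) the normalising constant is
positive for every $x$.

A \emph{sweep} updates each block once, in a prescribed order, using the kernel
described next. We denote its Markov kernel on $\X^n$ by $\cP$. SLM consider two
orders: $J_1,J_2,\dots,J_b$ (L-R), and all odd blocks followed by all even blocks
(PAR).

\subsection{The particle update}

The bootstrap PG update of $J=\rg su$ uses $N\ge2$ paths $X^1,\dots,X^N$. The last
of these is the current path: $X^N_{\rg st}=x_{\rg st}$ at every time $t$.
\begin{enumerate}
\item Draw $X_s^1,\dots,X_s^{N-1}$ independently from $\gamma_s$.
\item For $t=s+1,\dots,u$, generate $N-1$ new paths independently. For each, choose
  one of the $N$ paths $X^i_{\rg s{t-1}}$ with probability proportional to
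  $G_{t-1}(X^i_{t-1})$, and extend it by a draw from $M(X^i_{t-1},\cdot)$.
\item Replace $x_J$ by one of the $N$ paths $X^i_J$, chosen with probability
  proportional to $G_u(X^i_u)\chi(X_u^i)$. If all these weights vanish, keep $x_J$.
\end{enumerate}
The coordinates outside $J$ are left as they are. We write $Q^J(x,\cdot)$ for the
law of the new value of $x_J$. It depends on $x$ only through $x_{J^+}$.

\section{Main Results: Convergence of the Sampler}\label{sec:results}

\subsection{Notation and constants}

For a bounded measurable $f$ on $\X^n$, let $\osc_i(f)$ be the supremum of
$|f(x)-f(z)|$ over pairs that differ only in coordinate $i$. Changing one
coordinate at a time gives
\begin{equation}\label{eq:osc}
  |f(x)-f(z)|\le\sum_{i=1}^n\osc_i(f)\,\I[x_i\ne z_i].
\end{equation}
We write $\|\pi-\pi'\|_K$ for the total variation distance (with values in
$[0,1]$) between the marginals of $\pi$ and $\pi'$ on the coordinates in $K$. The
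constants used by SLM are
\[
  \alpha=1-\delta^{\frac{1-h}{h}}\frac{\sigma_-}{\sigma_+},\qquad
  c=\Bigl(2\delta\frac{\sigma_+}{\sigma_-}-1\Bigr)^{-1},\qquad
  \epsilon=1-\Bigl(1-\frac1{c(N-1)+1}\Bigr)^{L},
\]
and we add
\[
  r=\Bigl\lfloor\frac{p+1}{h}\Bigr\rfloor,\qquad
  a=\Bigl(\frac{\alpha}{2-\alpha}\Bigr)^{r}.
\]
Note that $r\ge1$ and (B-3) imply $|J_j|\ge p+1\ge h$.

\subsection{Forgetting in one block}

Under the exact conditional law, a boundary value has little effect beyond the
first $p$ sites of the block.

\begin{lemma}\label{lem:forget}
Assume \textup{(S-1)}, \textup{(S-2)} and $r\ge1$, and let $J=\rg su$ with $|J|>p$.
If $x$ and $z$ differ only at $s-1$, then $\|\phi^J_x-\phi^J_z\|_{\rg{s+p}u}\le a$.
If they differ only at $u+1$, then $\|\phi^J_x-\phi^J_z\|_{\rg s{u-p}}\le a$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:forget}.
\end{proof}

\subsection{Contraction of a sweep}

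\begin{theorem}\label{thm:main}
Assume \textup{(S-1)}, \textup{(S-2)}, \textup{(B-1)}--\textup{(B-3)} and $r\ge1$.
Let $\cP$ be a sweep in any order, and put $\theta=3a+8\epsilon$. For all
probability measures $\mu,\mu'$ on $\X^n$, every coupling $\Psi$ of them, every
bounded measurable $f$ and every $k\ge1$,
\begin{equation}\label{eq:main}
  |\mu\cP^kf-\mu'\cP^kf|\le\theta^k\,\Psi(X\ne Z)\sum_{i=1}^n\osc_i(f).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{corollary}[Theorem 8 of SLM]\label{cor:slm}
Assume \textup{(S-1)}, \textup{(S-2)} and \textup{(B-1)}--\textup{(B-3)}. Put
$\lambda=2\alpha^r$ and
$\beta=\alpha^{\lfloor1/h\rfloor}+\alpha^{\lfloor(L-p+1)/h\rfloor}$, and suppose
that $\lambda<1$. Then \eqref{eq:main} holds with $\theta$ replaced by
\begin{align*}
  &\lambda(\beta\vee1)+\epsilon\bigl(2\lambda+25\epsilon+8(\beta\vee1)\bigr)
  &&\text{for PAR},\\
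  &\lambda+\alpha^{\lfloor(L-p+1)/h\rfloor}
   +2\epsilon\,\frac{3(\beta\vee1)+1+\lambda}{1-2\epsilon-\alpha^r}
  &&\text{for L-R, if }2\epsilon+\alpha^r<1 .
\end{align*}
\end{corollary}
\begin{proof}
Since $\alpha^r<1/2$, we have $r\ge1$. By convexity,
$(2-\alpha)^r\ge2-\alpha^r>3/2$, so $3a\le2\alpha^r=\lambda$ and
$\theta\le\lambda+8\epsilon$. Both displayed expressions are at least
$\lambda+8\epsilon$.
\end{proof}

\begin{remark}
To make $\theta\le1/2$, choose $p\ge h-1$ so that $a\le1/12$, take $L=2p+1$, and
then take $N\ge1+32L/c$. None of these choices involves $n$. As $\cP$ preserves
$\phi$ \citep{ADH}, the law of the sampler after $k$ sweeps is then within
$n2^{-k}$ of $\phi$ in total variation.
\end{remark}

\section{Proof of the Contraction}\label{sec:proof}

Apart from its dependence on $x_{J^+}$ alone, the only property of the PG update
that we need is the following.

\begin{proposition}\label{prop:minor}
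Assume \textup{(S-1)} and \textup{(S-2)}. If $J$ is an interval with
$h\le|J|\le L$, then $Q^J(x,\cdot)\ge(1-\epsilon)\phi^J_x$ for every $x\in\X^n$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:minor}.
\end{proof}

We use it to couple two updates of the block $J=J_j=\rg su$, started from $x$ and
$z$. Set
\[
  e_-=\I[x_{s-1}\ne z_{s-1}],\qquad e_+=\I[x_{u+1}\ne z_{u+1}],\qquad
  e=\I[x_{J^+}\ne z_{J^+}],
\]
with $e_-=0$ if $s=1$ and $e_+=0$ if $u=n$. Let $K$ be obtained from $J_j$ by
removing the sites of $J_{j-1}$ if $e_-=1$, and the sites of $J_{j+1}$ if $e_+=1$.

\begin{lemma}\label{lem:couple}
Under the assumptions of Theorem~\ref{thm:main}, the updated configurations
$X'$ and $Z'$ can be coupled so that
$\Prb(X'_K\ne Z'_K)\le a(e_-+e_+)+\epsilon e$.
\end{lemma}
\begin{proof}
If $e=0$, the two updates have the same law on $J$, and we use the same draw.
Suppose that $e=1$. Changing one boundary value at a time and applying
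Lemma~\ref{lem:forget} gives $\|\phi^J_x-\phi^J_z\|_K\le a(e_-+e_+)$. By
Proposition~\ref{prop:minor},
$Q^J(x,\cdot)=(1-\epsilon)\phi^J_x+\epsilon\widetilde Q(x,\cdot)$ for a Markov
kernel $\widetilde Q$. With probability $\epsilon$, draw $X'_J$ and $Z'_J$
independently from $\widetilde Q(x,\cdot)$ and $\widetilde Q(z,\cdot)$. Otherwise,
draw $(X'_K,Z'_K)$ from the maximal coupling of the $K$-marginals of $\phi^J_x$
and $\phi^J_z$, and complete each path from its own conditional law. These last
draws are given by explicit formulas in the densities of \eqref{eq:cond}, so the
coupling is measurable in $(x,z)$.
\end{proof}

With $u_0=0$ and $s_{b+1}=n+1$, define the \emph{cores} and the \emph{seams} by
\[
  C_j=\rg{u_{j-1}+1}{s_{j+1}-1}\quad(1\le j\le b),\qquad
  S_j=\rg{s_{j+1}-1}{u_j+1}\quad(1\le j<b),
\]
and let $S_0=S_b=\emptyset$. The core $C_j$ consists of the sites that lie in
$J_j$ and in no other block; it is nonempty by (B-1) and (B-2). The seam $S_j$ is
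the overlap $J_j\cap J_{j+1}$ together with the last site of $C_j$ and the first
site of $C_{j+1}$. For example, the blocks $\rg17$, $\rg6{12}$, $\rg{11}{17}$ have
cores $\rg15$, $\rg8{10}$, $\rg{13}{17}$ and seams $\rg58$, $\rg{10}{13}$. We have
\begin{equation}\label{eq:geom}
  J_j^+=S_{j-1}\cup C_j\cup S_j,\qquad
  s_j-1\in C_{j-1}\ \ (j>1),\qquad u_j+1\in C_{j+1}\ \ (j<b),
\end{equation}
and $J_j$ meets no core or seam other than $S_{j-1}$, $C_j$ and $S_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:osc}, the left side of \eqref{eq:main} is always at most
$\Psi(X\ne Z)\sum_i\osc_i(f)$, so we may assume that $\theta\le1$. Start two
copies $(X,Z)$ of the sampler from $\Psi$, and couple every update as in
Lemma~\ref{lem:couple}. Write $d(A)=\Prb(X_A\ne Z_A)$ for the current pair.

Consider an update of $J_j$, and let $d$ and $d'$ refer to the pairs just before
and just after it. Put $d_-=d(\{s_j-1\})$ and $d_+=d(\{u_j+1\})$, a missing
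boundary contributing zero. The set $K$ always contains $C_j$. If $e_-=0$ it also
contains all of $S_{j-1}$ except the site $s_j-1$, where the copies then agree.
The same holds on the right. Taking expectations in Lemma~\ref{lem:couple},
\begin{equation}\label{eq:rec}
\begin{aligned}
  d'(C_j)&\le a\,d_-+a\,d_++\epsilon\,d(J_j^+),\\
  d'(S_{j-1})&\le \phantom{a\,}d_-+a\,d_++\epsilon\,d(J_j^+),\\
  d'(S_j)&\le a\,d_-+\phantom{a\,}d_++\epsilon\,d(J_j^+).
\end{aligned}
\end{equation}

Suppose that $d\le q$ on every core and seam when a sweep begins. We claim that,
throughout the sweep and for all $j$,
\begin{enumerate}
\item[(i)] $d(C_j)\le q$, and $d(C_j)\le(2a+4\epsilon)q$ once $J_j$ has been updated;
\item[(ii)] $d(S_j)\le(1+a+4\epsilon)q$, and $d(S_j)\le\theta q$ once both $J_j$
  and $J_{j+1}$ have been updated.
\end{enumerate}
This is true at the start. Assume that it is true just before $J_j$ is updated.
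By \eqref{eq:geom} and $\theta\le1$,
\[
  d_\pm\le q,\qquad d(J_j^+)\le q+2(1+a+4\epsilon)q=(3+2a+8\epsilon)q\le4q .
\]
The first line of \eqref{eq:rec} gives $d'(C_j)\le(2a+4\epsilon)q\le q$, which is
(i). The second gives
\[
  d'(S_{j-1})\le d_-+(a+4\epsilon)q\le(1+a+4\epsilon)q .
\]
If $J_{j-1}$ has already been updated, then $d_-\le d(C_{j-1})\le(2a+4\epsilon)q$,
and the bound improves to $(3a+8\epsilon)q=\theta q$. The seam $S_j$ is symmetric,
and no other core or seam changes. This proves the claim.

At the end of the sweep, therefore, $d\le\theta q$ on every core and seam.
Initially we may take $q=\Psi(X\ne Z)$. Since the cores and seams cover $\rg1n$,
after $k$ sweeps we have $\Prb(X_i\ne Z_i)\le\theta^k\Psi(X\ne Z)$ for every $i$.
Taking expectations in \eqref{eq:osc} gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The proof allows the order to change from sweep to sweep. It applies to any block
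kernel that depends only on $x_{J^+}$ and is bounded below by
$(1-\epsilon)\phi^J_x$, including exact block sampling, for which $\epsilon=0$. It
does not recover the sharper asymptotic rates that SLM obtain for exact sampling
in their Theorem~6, which is a separate result.
\end{remark}

\appendix
\section{Proofs of the Single-Block Estimates}

\subsection{Proof of Lemma~\ref{lem:forget}}\label{app:forget}

Let $\kappa=1-\alpha$ and $t_i=s-1+ih$ for $0\le i\le r$, so that
$t_r\le s+p\le u$. In \eqref{eq:cond}, integrate out the $h-1$ states strictly
between $t_{i-1}$ and $t_i$. The $h$ transition densities and $h-1$ potentials
involved are replaced by a function $w_i(\xi_{t_{i-1}},\xi_{t_i})$ with
$\delta^{(1-h)/h}m_h\le w_i\le m_h$. Hence $\kappa\sigma_+\le w_i\le\sigma_+$.

It follows that, under $\phi^J_x$, the sequence
$x_{s-1},X_{t_1},\dots,X_{t_{r-1}},X_{\rg{t_r}u}$ is a Markov chain whose $r$
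transition kernels have the form
\[
  T_i(\xi,\dd\xi')\propto w_i(\xi,\xi')\,\psi_i(\dd\xi').
\]
Here $\psi_i$ is a finite nonzero measure that collects the factors of
\eqref{eq:cond} from time $t_i$ onwards, and it does not depend on $x_{s-1}$. (For
$i=r$, the variable $\xi'$ is a path and $w_r$ depends on its first coordinate.)
For a measurable set $A$, put $v=\psi_i(A)$ and $v'=\psi_i(A^c)$. For every $\xi$,
\[
  \frac{\kappa v}{\kappa v+v'}\le T_i(\xi,A)\le\frac{v}{v+\kappa v'},
\]
and the difference between these two bounds is
\[
  \frac{(1-\kappa^2)\,vv'}{(1+\kappa)^2vv'+\kappa(v-v')^2}
  \le\frac{1-\kappa}{1+\kappa}=\frac{\alpha}{2-\alpha}.
\]
So the Dobrushin coefficient $\sup_{\xi,\zeta,A}|T_i(\xi,A)-T_i(\zeta,A)|$ is at
most $\alpha/(2-\alpha)$. This coefficient is submultiplicative under composition
of kernels \citep[Section~4.3]{CMR}. The laws of $X_{\rg{t_r}u}$ for the starting
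points $x_{s-1}$ and $z_{s-1}$ are therefore within $a$ in total variation, which
proves the first assertion.

For the second, take $t_i=u+1-ih$ and apply the same argument to the chain
$x_{u+1},X_{t_1},\dots,X_{t_{r-1}},X_{\rg s{t_r}}$. It used only the two-sided
bound on $w_i$, which is unaffected by exchanging the arguments of $w_i$.
\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:minor}}\label{app:minor}

Fix $x$ and a bounded measurable $f\ge0$ on $\X^J$, and let $\|\cdot\|$ denote the
supremum norm. Define functions $F_t$ of $\xi_{\rg st}$ and $D_t$ of $\xi_t$,
backwards in time, by
\[
  F_u=fG_u\chi,\quad F_{t-1}=G_{t-1}\,MF_t,\qquad
  D_u=G_u\chi,\quad D_{t-1}=G_{t-1}\,\frac{2\|D_t\|+(N-2)MD_t}{N-1},
\]
where $M$ integrates out the last coordinate. Starting from $\gamma_s$, define
measures by $\gamma_{t+1}(\cdot)=\int\gamma_t(\dd\xi)\,G_t(\xi)M(\xi,\cdot)$. Then
$\gamma_u(D_u)>0$ is the normalising constant in \eqref{eq:cond}, and
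$\gamma_s(F_s)=\gamma_u(D_u)\,\phi^J_x(f)$.

\paragraph{Step 1: a submartingale.}
With $0/0=0$, put
\[
  R_t=\sum_{i=1}^NF_t\bigl(X^i_{\rg st}\bigr)\Big/\sum_{i=1}^ND_t(X^i_t),
\]
so that $Q^Jf(x)\ge\E R_u$. Given the past $\mathcal F_{t-1}$, the first $N-1$ paths
at time $t$ are independent with a common law $\eta_t$. Drop the $N$th term of the
numerator, use symmetry, and bound the first and last terms of the denominator by
$\|D_t\|$. Independence and Jensen's inequality then give
\[
  \E[R_t\mid\mathcal F_{t-1}]
  \ge\E\Biggl[\frac{(N-1)F_t(X^1_{\rg st})}{2\|D_t\|+\sum_{i=2}^{N-1}D_t(X^i_t)}
  \Biggm|\mathcal F_{t-1}\Biggr]
  \ge\frac{(N-1)\,\eta_t(F_t)}{2\|D_t\|+(N-2)\,\eta_t(D_t)} .
\]
For $t>s$, the law $\eta_t$ selects a path with weight $G_{t-1}$ and extends it by
$M$, so the right side is exactly $R_{t-1}$. For $t=s$ we have $\eta_s=\gamma_s$.
Hence
\begin{equation}\label{eq:lower}
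  Q^Jf(x)\ge\frac{\gamma_u(D_u)}{\Lambda_s}\,\phi^J_x(f),
  \qquad\text{where}\quad
  \Lambda_t=\frac{2\|D_t\|\gamma_t(1)+(N-2)\gamma_t(D_t)}{N-1}.
\end{equation}

\paragraph{Step 2: the mixing bound.}
We show that, for $s\le t\le u$,
\begin{equation}\label{eq:window}
  \|D_t\|\,\gamma_t(1)\le\delta\frac{\sigma_+}{\sigma_-}\,\gamma_t(D_t).
\end{equation}
For a measure $\rho$, write $m_\ell\rho(\xi)=\int m_\ell(\xi,\xi')\rho(\dd\xi')$;
in particular $m_\ell\nu=1$. For $1\le\ell\le u+1-t$ there is a finite measure
$\rho$ such that
\[
  \delta^{-\ell/h}\,m_\ell\rho\le D_t\le m_\ell\rho .
\]
Indeed, for $\ell=1$ the function $D_t/G_t$ has the form $m_1\rho$ by its
definition. And if $\rho$ serves for $(t,\ell)$, then
$\{2\|D_t\|\nu+(N-2)\rho\}/(N-1)$ serves for $(t-1,\ell+1)$.

Take $\ell=\min(h,u+1-t)$ and $\tau=t-(h-\ell)$. Since $|J|\ge h$, we have
$\tau\ge s$. The bounds on the potentials give $\gamma_t(1)\le\gamma_\tau(1)$ and
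$\gamma_t\ge\delta^{-(h-\ell)/h}\gamma_\tau M^{h-\ell}$. Therefore
\[
  \|D_t\|\,\gamma_t(1)\le\sigma_+\,\rho(1)\gamma_\tau(1),\qquad
  \gamma_t(D_t)\ge\delta^{-1}\gamma_\tau(m_h\rho)
  \ge\delta^{-1}\sigma_-\,\rho(1)\gamma_\tau(1),
\]
which proves \eqref{eq:window}.

\paragraph{Step 3: conclusion.}
By \eqref{eq:window}, $\Lambda_t\le\bigl(1+\frac1{c(N-1)}\bigr)\gamma_t(D_t)$. By the
definition of $D_t$, we have $\gamma_t(D_t)=\Lambda_{t+1}$ for $t<u$. Iterating
from $t=s$ to $t=u$ gives
\[
  \frac{\gamma_u(D_u)}{\Lambda_s}\ge\Bigl(1+\frac1{c(N-1)}\Bigr)^{-|J|}\ge1-\epsilon,
\]
and \eqref{eq:lower} completes the proof.
\hfill$\square$

\end{document}
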